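\documentclass[12pt,aps,prb,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Regular cosmic strings without matter in non-relativistic gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ho\v{r}ava's non-relativistic theory of gravitation differs from general relativity (GR) by terms with up to six spatial derivatives. In this paper we prove that these terms alone can support a straight \emph{cosmic string}. The string solves all the vacuum field equations, is smooth on the axis, is geodesically complete, and approaches a flat cone exponentially fast. In the non-projectable theory with a stable, ghost-free flat vacuum, such a string exists with positive mass whenever the three cubic curvature couplings lie outside a bounded set. In the projectable theory, strings with either sign of the mass exist on open sets of couplings. We compute the mass per unit length at leading order. Unlike the earlier near-axis formula of Momeni, it contains no free constant. We also show that the metric ansatz behind that formula admits no smooth conical string with a non-zero deficit for any couplings, but does contain a closed-form string with deficit angle $2\pi$.
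\end{abstract}
\maketitle

\section{Introduction}

In 2009 Ho\v{r}ava proposed a theory of gravity in which time and space scale differently at short distances \cite{horava}. Sotiriou, Visser and Weinfurtner gave the general parity-even potential of the projectable version \cite{svw}, and Barvinsky et al.\ proved that this version is renormalizable \cite{barvinsky}. Blas, Pujol\`as and Sibiryakov extended the non-projectable version so that flat space can be stable and free of ghosts \cite{bps}.

String-like solutions have been sought from the beginning. Cho and Kang found warped and uniform black strings with vanishing Cotton tensor \cite{cho}, and further black strings were found by Aliev and \c{S}ent\"urk \cite{aliev}. Cones with a singular axis were discussed in \cite{flows}. Bellor\'in and Droguett obtained the cone of a point particle in $2+1$ dimensions \cite{droguett}. In linearized ghost-free gravity, Boos, Frolov and Zelnikov showed that higher derivatives smooth the cone of a prescribed source \cite{boos}.

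Much less is known about regular solutions with no source. Vollick found some in modified gravity in $1+1$ dimensions \cite{vollick}, but the results for Ho\v{r}ava gravity are mostly negative. Lara et al.\ excluded regular vacuum solutions with a black-hole Killing horizon in the $(2+1)$-dimensional projectable theory \cite{lara}. Recently Mukohyama, Radkovski and Sibiryakov excluded static periodic solutions with planar symmetry in $3+1$ dimensions, with the six-derivative terms neglected \cite{mrs}.

The work closest to ours is that of Momeni \cite{momeni}. He studied the projectable theory with $g_7=g_8=0$ and a metric containing one unknown function, and he varied only that function. An expansion near the axis then gave the mass per unit length in terms of the couplings and an undetermined integration constant.

Our purpose is to solve the global problem, with every field equation imposed and every coupling of the six-derivative potential present. In Sec.~V we show what the ansatz of \cite{momeni} can and cannot describe. In Sec.~VI we prove the existence of smooth conical vacuum strings in both versions of the theory, and in Sec.~VII we evaluate their mass. We know of no earlier solution of this kind in Ho\v{r}ava gravity.

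\section{The straight string in GR and the notion of a regular string}

Consider the static metric
\begin{equation}
ds^2=-N(r)^2dt^2+dr^2+\Phi(r)^2dz^2+\Psi(r)^2d\varphi^2 .
\label{metric}
\end{equation}
Outside a straight string in GR one has $N=\Phi=1$ and $\Psi'=1-4\eta$. Here $\eta$ is the mass per unit length in units of $1/G$, and the deficit angle is $8\pi\eta$ \cite{vilenkin}. Gott and Hiscock made the axis smooth by filling the core with matter \cite{gott}.

We call (\ref{metric}) a \emph{regular string} if

(1) it is a smooth vacuum solution on $\mathbb R\times\mathbb R^3$, including the axis;

(2) $N-1$, $\Phi-1$ and $\Psi'-(1-4\eta)$ decay exponentially with all their derivatives.

\noindent It is \emph{conical} if $\eta<1/4$. A regular string is geodesically complete. Indeed $N^2\dot t$ is conserved along geodesics and $N$ is bounded above and below, so $\dot t$ and the spatial speed stay bounded. The transverse plane has scalar curvature $R_\perp=-2\Psi''/\Psi$, and therefore
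\begin{equation}
\int R_\perp\,dA=16\pi\eta .
\label{GB}
\end{equation}

\section{Review of Ho\v{r}ava-Lifshitz gravity without detailed balance}

In Planck units the action is
\[
\int dt\,d^3x\,N\sqrt g\,(K_{ij}K^{ij}-\lambda K^2-V).
\]
We set the cosmological constant to zero, as flat asymptotics require. In the projectable theory $N=N(t)$ and $V=V_g$, where \cite{svw}
\begin{align}
V_g={}&-R+g_2R^2+g_3R_{ij}R^{ij}+g_4R^3+g_5RR_{ij}R^{ij}+g_6R^i_jR^j_kR^k_i\nonumber\\
&+g_7R\nabla^2R+g_8\nabla_iR_{jk}\nabla^iR^{jk}.
\end{align}
In the non-projectable theory $a_i=\partial_i\ln N$ also enters. Up to total derivatives, the general parity-even potential is \cite{bps}
\begin{align}
V={}&V_g-\alpha a_ia^i-\alpha_1(\nabla_ia^i)^2-\alpha_2|\nabla(\nabla_ia^i)|^2\nonumber\\
&+\beta_1R\nabla_ia^i+\beta_2\nabla^jR\,\nabla_j\nabla_ia^i+V_3 .
\end{align}
Here $V_3$ is an arbitrary combination of terms that contain $a_i$, have at most six derivatives, and are at least cubic in $a_i$, $R_{ij}$ and their derivatives.

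For (\ref{metric}) we have $K_{ij}=0$, so the momentum constraint holds and $\lambda$ drops out. The remaining equations are the Euler--Lagrange equations of $\int N\sqrt gV$. Their off-diagonal components vanish by the reflections of $z$ and $\varphi$. In the projectable theory $N=1$, and the lapse equation is replaced by the single condition that $\int\sqrt gV$ vanish per unit length.

\section{About the stability of flat space}

Consider perturbations of flat space that are independent of $z$ and invariant under rotations and reflections. Indices $a,b$ refer to the transverse plane. The linearized Einstein tensor $v_{ij}$ satisfies $v_{az}=0$ and $\partial_av_{ab}=0$. It is therefore determined by the two radial functions
\[
v_\pm=v_{aa}\pm v_{zz},\qquad
\hat v_{ab}=\tfrac12(\hat v_++\hat v_-)\Big(\delta_{ab}-\frac{k_ak_b}{k^2}\Big),
\]
where a hat denotes the unitary Fourier transform. The linearized Ricci tensor is $v_{ij}-v_+\delta_{ij}$, and $R=-2v_+$. The scalar graviton is $v_+$ and the tensor graviton is $v_-$.

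A transverse traceless perturbation $h_{ij}$ contributes $\frac14|\nabla h|^2$ to $-\sqrt gR$ and has $R_{ij}=-\frac12\nabla^2h_{ij}$. A conformal perturbation $2\phi\delta_{ij}$ contributes $-2|\nabla\phi|^2$ and has $R=-4\nabla^2\phi$ and $\int R_{ij}R^{ij}=\frac38\int R^2$. With $N=e^n$, the quadratic part of $\int N\sqrt gV$ is thus
\begin{equation}
\int d^2k\Big[\frac{T|\hat v_-|^2-S|\hat v_+|^2}{2k^2}+2B\,{\rm Re}(\hat n^*\hat v_+)-k^2A|\hat n|^2\Big],
\label{quad}
\end{equation}
where
\begin{align*}
T&=1+g_3k^2+g_8k^4, & S&=1-(8g_2+3g_3)k^2-(3g_8-8g_7)k^4,\\
A&=\alpha+\alpha_1k^2+\alpha_2k^4, & B&=1+\beta_1k^2+\beta_2k^4 .
\end{align*}
Put $D=-S$ in the projectable theory and $D=2B^2/A-S$ in the non-projectable one. Eliminating $n$ turns (\ref{quad}) into
\begin{equation}
Q(v,v)=\int d^2k\,\frac{T|\hat v_-|^2+D|\hat v_+|^2}{2k^2}.
\label{Q}
\end{equation}
The dispersion relations are $\omega^2=k^2T$ and $\omega^2=\frac{\lambda-1}{3\lambda-1}k^2D$ \cite{svw,bps}. Our existence theorem uses the following open condition.

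\smallskip\noindent
(H) \emph{The functions $T$ and $D$, and also $A$ in the non-projectable theory, have no zero for $k^2\ge0$ and grow like non-zero multiples of $k^4$.}
\smallskip

In the non-projectable theory, (H) with $0<\alpha<2$ gives $D>0$. For $\lambda>1$ this is the healthy region, where flat space is stable and ghost-free. In the projectable theory (H) gives $D<0$. Flat space is then free of growing modes for $1/3<\lambda<1$, where the scalar graviton is a ghost.

Let $\mathcal H$ be the Hilbert space of the tensors $v$ with the norm obtained from (\ref{Q}) by replacing $D$ with $|D|$. It is the orthogonal sum of $\mathcal H_T=\{v_+=0\}$ and $\mathcal H_S=\{v_-=0\}$. By (H) its norm controls the $H^1$ norms of $v_\pm$. Radial $H^1(\mathbb R^2)$ embeds compactly in $L^3$ \cite{strauss}, and Riesz transforms are bounded on $L^3$. Hence \emph{$\mathcal H$ embeds compactly in $L^3$}.

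\section{Exact solutions}

We begin with the ansatz $N=\Phi=1$ of \cite{momeni}, for arbitrary couplings. Then $R=-2\Psi''/\Psi$, and in this section $\Delta=\partial_r^2+(\Psi'/\Psi)\partial_r$. Up to a divergence,
\[
V=-R+pR^2+g_9R^3+\gamma R'^2,
\]
where
\[
p=g_2+\tfrac12g_3,\qquad g_9=g_4+\tfrac12g_5+\tfrac14g_6,\qquad\gamma=\tfrac12g_8-g_7 .
\]
Define
\begin{equation}
y=2pR+3g_9R^2-2\gamma\Delta R,\qquad Z=2g_2R+(3g_4+\tfrac12g_5)R^2+2g_7\Delta R .
\label{yZ}
\end{equation}
Three variations are needed. Replacing $dr$ by $(1+\varepsilon)dr$ gives $\delta R=-R\varepsilon+2(\Psi'\varepsilon)'/\Psi$. Varying $\Psi$ gives $\delta R=-(R\,\delta\Psi+2\delta\Psi'')/\Psi$. Varying $\Phi$ gives $\delta R_{ab}=-\nabla_a\nabla_b\delta\Phi$ and $\delta R^z_z=-\Delta\delta\Phi$, while the components of $\nabla_iR_{jk}$ with an index $z$ enter $V$ only at second order. The resulting equations are
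\begin{align}
2(\Psi'/\Psi)\,y'&=pR^2+g_9R^3-Ry-\gamma R'^2,\label{rr}\\
2y''&=pR^2+g_9R^3-Ry+\gamma R'^2,\label{pp}\\
\Delta(y+Z)&=-R+pR^2+g_9R^3+\gamma R'^2 .\label{zz}
\end{align}
They imply
\begin{equation}
\Delta y=pR^2+g_9R^3-Ry,\qquad
\Big(\frac{y'}{\Psi}\Big)'=\frac{\gamma R'^2}{\Psi},\qquad
\Delta Z=-R+Ry+\gamma R'^2 .
\label{three}
\end{equation}

\subsection*{a: Conical solutions with $\gamma=0$}

For a regular conical string, the second equation in (\ref{three}) and the decay at infinity give $y=0$. Then $2pR+3g_9R^2=0$, so $R\equiv0$ unless $p=g_9=0$. In every case the third equation reads $\Delta Z=-R$. Integrating it and using (\ref{GB}), we find $\eta=0$.

\subsection*{b: Conical solutions with $\gamma\neq0$}

Suppose that a regular conical string has $R\not\equiv0$. By (\ref{yZ}) and (\ref{three}), the vector $W=(R,R',y,y')$ obeys $|W'|\le C|W|$ away from the axis. It therefore cannot decay faster than every exponential. Let $m\in(0,\infty)$ be the supremum of its exponential decay rates. Write $\mathcal O_j$ for a term that is $O(e^{-(jm-\delta)r})$ for all $\delta>0$.

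The second equation in (\ref{three}) gives $y,y'=\mathcal O_2$. Also $\Psi'/\Psi=1/\bar r+\mathcal O_1$, where $\bar r=r+{\rm const}$. Hence
\[
R''+R'/\bar r-(p/\gamma)R=\mathcal O_2 .
\]
By variation of constants, $R$ is a solution of the homogeneous Bessel equation plus $\mathcal O_2$. It follows that $p/\gamma=m^2$ and $R=C_0K_0(m\bar r)+\mathcal O_2$ with $C_0\ne0$. The same holds after differentiation.

By (\ref{yZ}), $Z=z_1R+z_2R^2+z_3y$ with constant $z_i$. Insert this in the third equation of (\ref{three}) and eliminate $\Delta R$ and $\Delta y$. The result is
\[
(1+z_1m^2)R-\frac{z_1}{2\gamma}\,y=(\text{a constant combination of $R^2$ and $R'^2$})+\mathcal O_3,
\]
and the remainder is a polynomial in $R$ and $y$. The leading order forces $z_1m^2=-1$. Thus $y=C_1R^2+C_2R'^2+\mathcal O_3$, and this relation may be differentiated.

Now use (\ref{rr}). With $s=m\bar r$ and $\varrho=K_0(s)/K_1(s)$ it becomes
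\[
1-\varrho^2=C_3\,\varrho/s+C_4/s^2
\]
up to exponentially small terms, for some constants $C_3,C_4$. However,
\[
\varrho=1-\frac1{2s}+\frac3{8s^2}-\frac3{8s^3}+\dots,\qquad
1-\varrho^2=\frac1s-\frac1{s^2}+\frac9{8s^3}+\dots .
\]
The order $s^{-1}$ gives $C_3=1$, and the order $s^{-3}$ then gives $9/8=3/8$. This contradiction, together with case a, proves:

\smallskip\noindent
\emph{For any couplings, in either theory, a regular conical string with $N=\Phi=1$ has $\eta=0$.}
\smallskip

In particular, the mass formula of \cite{momeni} does not describe a regular conical string of non-zero mass.

\subsection*{c: A solution with $\eta=1/4$}

The limiting deficit angle $2\pi$ escapes this argument. Take
\begin{equation}
ds^2=-dt^2+dr^2+dz^2+\tanh^2\!r\,d\varphi^2 ,
\label{cigar}
\end{equation}
whose transverse plane is Hamilton's cigar \cite{hamilton}. Here $R=4/\cosh^2r$, and
\[
R'^2=4R^2-R^3,\qquad (\Psi'/\Psi)R'=-\tfrac12R^2,
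\]
\[
\Delta R=4R-2R^2,\qquad\Delta R^2=16R^2-6R^3 .
\]
Leave $g_5$ and $g_7$ free, and choose
\begin{equation}
\begin{gathered}
g_2=-\tfrac18-4g_7,\qquad g_3=\tfrac94+8g_7,\qquad g_8=\tfrac12+2g_7,\\
3g_4+\tfrac12g_5=\tfrac1{32}+4g_7,\qquad g_9=-\tfrac5{16}.
\end{gathered}
\label{cigarg}
\end{equation}
Then $p=1$, $\gamma=\frac14$, $y=\frac1{16}R^2$ and $Z=-\frac14R+\frac1{32}R^2$. The two sides of (\ref{rr}), (\ref{pp}) and (\ref{zz}) agree, being respectively
\[
-\tfrac18R^3,\qquad 2R^2-\tfrac58R^3,\qquad -R+2R^2-\tfrac9{16}R^3 .
\]
Restoring the divergence that was dropped, we have
\[
V=\Delta\big[-\tfrac14R+(\tfrac3{32}+\tfrac12g_7)R^2\big],
\]
so the projectable constraint holds. In the non-projectable theory with $V_3=0$ the lapse equation is $V+\Delta(\beta_1R-\beta_2\Delta R)=0$. It holds for
\begin{equation}
\beta_1=\tfrac1{16}-g_7,\qquad\beta_2=-\tfrac3{64}-\tfrac14g_7 .
\label{cigarb}
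\end{equation}

\smallskip\noindent
\emph{Thus (\ref{cigar}) is a regular string with $\eta=1/4$ in the projectable theory with couplings (\ref{cigarg}), and in the non-projectable theory if also $V_3=0$ and (\ref{cigarb}) holds.}
\smallskip

Rescaling lengths gives any core radius. For these couplings
\[
(T,\,S,\,B)=\big(1+\tfrac14k^2\big)\,\big(1+(2+8g_7)k^2,\ 1-(6-8g_7)k^2,\ 1-(\tfrac3{16}+g_7)k^2\big).
\]
For $-\frac14<g_7<\frac34$ and $\lambda>1$ the projectable theory is therefore ghost-free and stable at short wavelengths. For $-\frac14<g_7<-\frac3{16}$, $A=\alpha B$, $0<\alpha<2$ and $\lambda>1$, the non-projectable theory lies in its healthy region.

\section{The regular conical string}

We now let all metric functions vary. Write $(g_4,g_5,g_6)=c/\epsilon$ with $c=(c_4,c_5,c_6)$ and $\epsilon>0$. Let
\[
\mathcal C(v)=c_4R^3+c_5RR_{ij}R^{ij}+c_6R^i_jR^j_kR^k_i,\qquad R_{ij}=v_{ij}-v_+\delta_{ij}.
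\]
Fix the other couplings so that (H) holds. We consider three cases, each with a subspace $\mathcal H_0$ on which $Q$ has a definite sign $\varsigma$.

(i) The theory is non-projectable, $0<\alpha<2$, and $c\neq0$ is arbitrary. Here $\mathcal H_0=\mathcal H$ and $\varsigma=1$.

(ii) The theory is either one, and $c=(\pm1,0,0)$. Here $\mathcal H_0=\mathcal H_S$ and $\varsigma={\rm sign}\,D$.

(iii) The theory is projectable, $c_6\ne0$, and $-g_2,\,g_7\ge M$, where $M$ is sufficiently large in terms of $c$, $g_3$ and $g_8$. Here $\mathcal H_0=\mathcal H_T$ and $\varsigma=1$.

\smallskip\noindent
\textbf{Theorem.} \emph{In each case there is a regular conical string for all sufficiently small $\epsilon$. Its mass per unit length is
\begin{equation}
\eta=\frac{\varsigma\,\Sigma\,\epsilon^2}{108\pi}\,\big(1+o(1)\big),\qquad
\Sigma=\inf_{v\in\mathcal H_0}\frac{\|v\|^6}{\big(\int\mathcal C(v)\,d^2x\big)^2}\in(0,\infty),
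\label{mass}
\end{equation}
as $\epsilon\to0$, with an additional relative error $O(1/M)$ in case (iii). Existence persists, with a uniform bound on $\epsilon$, under small changes of $c$ and of all the other couplings. In particular, in case (i) a string of positive mass exists for all $(g_4,g_5,g_6)$ outside a bounded set.}
\smallskip

The proof uses a finite-dimensional reduction of the kind described in \cite{amann}, and Nehari's method of maximizing along rays \cite{nehari}. It does not require the limiting solution to be unique or non-degenerate.

\subsection*{a: The unknowns and the field equations}

Let $\chi(r)$ be smooth, zero near the axis and equal to one for large $r$. We seek a solution of the form
\begin{equation}
ds^2=-e^{2\epsilon n}dt^2+e^{2\epsilon u}\big[dr^2+r^2(1-4\epsilon\theta\chi)^2d\varphi^2\big]+e^{2\epsilon\sigma}dz^2,
\qquad\eta=\epsilon\theta .
\label{ansatz}
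\end{equation}
Put $\Omega=e^{\epsilon u}$, and let $N,\Phi,\Psi$ denote the other metric functions as before. From now on $\Delta$ is the flat Laplacian of the plane, $\int$ means $\int d^2x$, and $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing. All functions are radial and all tensors have the symmetries of Sec.~IV.

Let $H^k_\nu$ consist of the $f$ with $e^{\nu\sqrt{1+r^2}}f\in H^k(\mathbb R^2)$, for a small $\nu>0$. The unknown is
\[
q=(\theta,u,\sigma,n)\in X=\mathbb R\times(H^8_\nu)^3 .
\]
In the projectable theory, $n$ and its equation are omitted throughout. Define
\begin{equation}
I_\epsilon(q)=\epsilon^{-2}\Big[\int N\sqrt g\,V+16\pi\eta\Big].
\label{I}
\end{equation}
When $I_\epsilon$ is varied, every boundary term has a decaying factor except the one produced by $-R$ under a change of $\theta$. By (\ref{GB}) that one is cancelled by the last term of (\ref{I}). Hence
\begin{equation}
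\delta I_\epsilon=\epsilon^{-1}\!\int\big(E_r\,\delta\ln\Omega+E_\varphi\,\delta\ln\Psi+E_\sigma\,\delta\ln\Phi+E_n\,\delta\ln N\big).
\label{dI}
\end{equation}
Here $E_r,E_\varphi,E_\sigma,E_n$ are the Euler--Lagrange densities of the $rr$, $\varphi\varphi$, $zz$ and lapse equations, divided by $\epsilon$. Put $E_u=E_r+E_\varphi$ and $E=(E_u,E_\sigma,E_n)$.

We need two exact identities. Invariance under radial reparametrizations gives the Bianchi identity
\begin{equation}
\Big(\frac{r\Psi E_r}{\Omega}\Big)'=\frac r\Omega\big(\Psi'E_u+\epsilon\Psi\sigma'E_\sigma+\epsilon\Psi n'E_n\big).
\label{bianchi}
\end{equation}
Next, $N\sqrt gV$ is $N\Phi$ times an expression in which $\sigma$ and $n$ appear only differentiated. So $\epsilon E_\sigma$ and $\epsilon E_n$ differ from it by divergences of decaying vectors, and
\begin{equation}
\epsilon\int E_\sigma=\epsilon\int E_n=\int N\sqrt g\,V .
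\label{scaling}
\end{equation}
In particular, $E_\sigma=0$ implies the global constraint of the projectable theory.

The components of $E$ are polynomials in the derivatives of $u,\sigma,n$ up to order six. Their coefficients are smooth functions of $x$, $\theta$ and the undifferentiated fields, with bounded derivatives. They have compact support when $u=\sigma=n=0$. Since $H^2(\mathbb R^2)$ is an algebra, $E$ is a smooth map into $(H^2_\nu)^3$ for bounded $q$ and small $\epsilon$.

The cubic curvature terms vanish to third order at flat space, and the rest of the bracket in (\ref{I}) vanishes to second order. By Taylor's formula, $I_\epsilon$ and $E$ extend smoothly to $\epsilon=0$, where
\begin{equation}
E=Lq+\rho^*\mathcal C'(\rho q).
\label{E0}
\end{equation}
Here $\mathcal C'$ is the gradient of the polynomial $\mathcal C$, and $v=\rho q$ is the linearized Einstein tensor,
\[
v_{ab}=\delta_{ab}\Delta\sigma-\partial_a\partial_b\sigma,\qquad
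v_{zz}=\Delta u-4\theta\,(r\chi)''/r .
\]
The adjoint of $\rho$ with respect to $(u,\sigma,n)$ is
\[
\rho^*w=(\Delta w_{zz},\ \Delta w_{aa}-\partial_a\partial_bw_{ab},\ 0).
\]
Finally, by (\ref{quad}) with $k^2=-\Delta$,
\begin{equation}
Lq=\big(Tv_-+Sv_++2B\Delta n,\ \ -Tv_-+Sv_++2B\Delta n,\ \ 2Bv_++2A\Delta n\big).
\label{L}
\end{equation}

\subsection*{b: The linear operator}

Let $Y\subset(H^2_\nu)^3$ be the subspace on which $\int E_u=0$ and $\int(E_n-E_\sigma)=0$. We claim that \emph{$L:X\to Y$ is an isomorphism}.

For a radial $f$ of zero mean, $\Delta\phi=f$ has the decaying solution with $\phi'=-r^{-1}\int_r^\infty f(s)\,s\,ds$. So $\Delta$ maps $H^8_\nu$ isomorphically onto the functions of zero mean in $H^6_\nu$. Moreover $\int v_{zz}=-8\pi\theta$. Therefore $q\mapsto(v_+,v_-,\Delta n)$ is an isomorphism onto the triples in $(H^6_\nu)^3$ whose entries $v_{aa}=\frac12(v_++v_-)$ and $\Delta n$ have zero mean.

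The matrix acting on this triple in (\ref{L}) has determinant proportional to $TAD$, or to $TD$ in the projectable theory. By (H) it is an isomorphism from $(H^6)^3$ to $(H^2)^3$. Conjugation by the weight changes it by $O(\nu)$, so it is also an isomorphism of the weighted spaces. For an arbitrary triple it gives
\[
\int E_u=2\int v_{aa}+2\int\Delta n,\qquad
\int(E_n-E_\sigma)=2\int v_{aa}+2(\alpha-1)\int\Delta n .
\]
Since $D(0)\ne0$ means $\alpha\ne2$, the two conditions defining $Y$ are equivalent to the two zero-mean conditions. This proves the claim.

It follows that $\mathcal K=\rho L^{-1}\rho^*$ is bounded from $H^4_\nu$ to $H^6_\nu$. Solving (\ref{L}) in Fourier space gives
\[
\widehat{(\mathcal Kw)}_+=\frac{k^2\hat w_+}{2D},\qquad
\widehat{(\mathcal Kw)}_-=\frac{k^2\hat w_-}{2T},\qquad
\hat w_\pm=\Big(\delta_{ab}-\frac{k_ak_b}{k^2}\Big)\hat w_{ab}\pm\hat w_{zz}.
\]
Thus $\mathcal K$ gains two derivatives in the unweighted spaces too, maps $L^2$ into $\mathcal H$, and satisfies
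\begin{equation}
2Q(\mathcal Kw,v)=\langle w,v\rangle\qquad(v\in\mathcal H).
\label{KQ}
\end{equation}
The formula also gives $\int(\mathcal Kw)_{zz}=0$ for $w\in H^4_\nu$. Hence \emph{$L^{-1}\rho^*w$ always has $\theta=0$}.

\subsection*{c: Reduction to finitely many variables}

Let $\Gamma$ be the symmetric trilinear form with $\Gamma(v,v,v)=\int\mathcal C(v)$. It is bounded on $L^3$, so $\Sigma>0$. To see that $\Sigma<\infty$, we check that $\Gamma$ does not vanish on $\mathcal H_0$.

In case (ii) this is clear. In case (i), write $\mathcal C$ as a non-zero combination of $P_1^3$, $P_1P_2$ and $P_3$, where the $P_i$ are the elementary symmetric functions of the eigenvalues of $v$. Take $\theta=0$ and independent $u,\sigma\in C_c^\infty$. The part of $\int\mathcal C$ of highest degree in $u$ is a non-zero multiple of
\[
\int(\Delta u)^3,\qquad\int(\Delta u)^2\Delta\sigma\qquad\text{or}\qquad\int\Delta u\,\det\partial^2\sigma ,
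\]
and none of these vanishes identically. In case (iii), take $u=-\sigma$ and put $f=\sigma'/r$. Then
\[
\int\mathcal C=-3c_6\int\Delta\sigma\,\det\partial^2\sigma=-6\pi c_6\int_0^\infty r^3ff'^2dr,
\]
which is non-zero for a monotone, non-constant $\sigma\in C_c^\infty$.

Rescaling $c$ and $\epsilon$ together, we may assume $\Sigma=1$. Let $b$ be the supremum of $|\Gamma(v,v',v'')|$ over unit vectors of $\mathcal H$ with $v''\perp\mathcal H_0$. In case (i) we put $b=0$. In case (ii), $\Gamma$ depends only on $v_+$, so again $b=0$. In case (iii), $\|v\|\ge{\rm const}\sqrt M\,\|v_+\|_{H^1}$ on $\mathcal H_S$, while $\mathcal H_T$ does not depend on $M$. There $b=O(M^{-1/2})$.

For $f\in C_c^\infty$, the tensor with $w_{ab}=f\delta_{ab}$ and $w_{zz}=\pm f$ gives $\langle w,v\rangle=\int fv_\pm$. The vectors representing these functionals are dense in $\mathcal H_S$ and $\mathcal H_T$ respectively. By orthonormalization we obtain smooth, compactly supported tensors $w_j$ and an orthonormal basis $e_j$ of $\mathcal H_0$ such that
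\[
\langle w_j,v\rangle=(e_j,v)_{\mathcal H}.
\]
Let $\mathcal H_J$ be the span of $e_1,\dots,e_J$, and identify $\xi\in\mathbb R^J$ with $\sum\xi_je_j$. Define $b_J$ like $b$, but with $v''\perp\mathcal H_J$. Compactness of the embedding in $L^3$ gives $\limsup b_J\le b$. We take $J$ large, and $M$ large in case (iii), so that $b_J$ is below a small absolute constant, at most $1/20$.

Fix $\psi\in C_c^\infty$ with $\psi\ge0$ and $\int\psi=1$. Let $\Pi$ be the projection onto $Y$ along $(\psi,0,0)$ and $(0,0,\psi)$. For $|\xi|\le2$ we solve
\begin{equation}
\Pi E=\sum_{j=1}^J\mu_j\,\rho^*w_j,\qquad\langle w_j,\rho q\rangle=\xi_j\quad(j=1,\dots,J)
\label{aux}
\end{equation}
for $(q,\mu)\in X\times\mathbb R^J$.

\emph{The solution at $\epsilon=0$.} By (\ref{E0}) and (\ref{KQ}) we need $v=\xi+v^\perp$, with $v^\perp\perp\mathcal H_J$, such that
\begin{equation}
2Q(v,v')+3\Gamma(v,v,v')=\sum_j\mu_j\langle w_j,v'\rangle\qquad\text{for all }v'\in\mathcal H .
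\label{weak}
\end{equation}
The form $Q$ is represented by an isometry of $\mathcal H$ that preserves $\mathcal H_J$ and its complement. For $v'\perp\mathcal H_J$, (\ref{weak}) is therefore a fixed point equation for $v^\perp$. On the unit ball the corresponding map is bounded by $\frac{27}2b_J<1$ and has Lipschitz constant $9b_J<1$. It has a unique fixed point $v^\perp(\xi)$ there. Differentiating the equation shows that $v^\perp$ and its first two derivatives in $\xi$ are $O(b_J)$, with absolute constants. The choices $v'=e_j$ then determine $\mu_j$.

Equation (\ref{weak}) says that
\[
v=\mathcal K\Big(\sum\mu_jw_j-\mathcal C'(v)\Big).
\]
Starting from $v\in H^1$, this gives $v\in H^k$ for all $k$. So $\mathcal C'(v)=Wv$, where the matrix $W=\frac12\mathcal C''(v)$ tends to zero at infinity with all its derivatives. Split $W=W_1+W_2$, with $W_1$ compactly supported and $W_2$ small in $C^4$. Then
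\[
(1+\mathcal KW_2)v=\mathcal K\Big(\sum\mu_jw_j-W_1v\Big)\in H^4_\nu .
\]
The Neumann series inverts $1+\mathcal KW_2$ on both $L^2$ and $H^4_\nu$, so $v\in H^4_\nu$. Therefore $q=L^{-1}\rho^*(\sum\mu_jw_j-\mathcal C'(v))$ lies in $X$, has $\theta=0$, and solves (\ref{aux}).

\emph{The solution for small $\epsilon$.} Linearize (\ref{aux}) at this solution. The term $\rho^*\mathcal C''(v)\rho$ is compact from $X$ to $Y$, because it has two derivatives to spare and a decaying coefficient. The linearized map is thus Fredholm of index zero.

If $(\dot q,\dot\mu)$ lies in its kernel, then $\dot v=\rho\dot q$ is in the range of $\mathcal K$, so it belongs to $\mathcal H$. It is orthogonal to $\mathcal H_J$, and the linearization of (\ref{weak}) gives $\|\dot v\|\le9b_J\|\dot v\|$. Hence $\dot v=0$, then $\dot\mu=0$, and finally $\dot q=0$.

The implicit function theorem now applies at every $\xi$. At $\epsilon=0$ its local branches coincide with the fixed point, by uniqueness, so they form one compact family. They therefore join into a smooth solution $q(\epsilon,\xi)$, $\mu(\epsilon,\xi)$ of (\ref{aux}) for $|\xi|\le2$ and small $|\epsilon|$.

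\subsection*{d: A critical point of the reduced energy}

Put $F_\epsilon(\xi)=I_\epsilon(q(\epsilon,\xi))$. At $\epsilon=0$ we have $\theta=0$, so (\ref{KQ}) gives
\[
F_0=\tfrac12\langle Lq,q\rangle+\int\mathcal C(v)=Q(v,v)+\Gamma(v,v,v).
\]
Each term containing $v^\perp$ is $O(b_J^2)$, with two derivatives in $\xi$. Thus, in the $C^2$ norm,
\begin{equation}
F_\epsilon(\xi)=\varsigma|\xi|^2+\Gamma(\xi,\xi,\xi)+O(b_J^2)+O_J(\epsilon),
\label{F}
\end{equation}
where the constant in $O(b_J^2)$ is absolute.

For a unit vector $e\in\mathcal H_J$ put $\kappa(e)=-\varsigma\Gamma(e,e,e)$. Since $\Sigma=1$, we have $\kappa\le1$, and $\kappa_J=\max\kappa$ tends to $1$ as $J\to\infty$. We may assume $\kappa_J\ge0.9$.

Restrict attention to directions with $\kappa\ge\frac12$. On the interval $\frac1{2\kappa}\le s\le\frac1\kappa$, the function $s^2-\kappa s^3$ has second derivative at most $-1$. Its slope is at least $\frac14$ at the left end and at most $-1$ at the right end. Its maximum is $4/(27\kappa^2)$. By (\ref{F}), $s\mapsto\varsigma F_\epsilon(se)$ also has a unique, interior and non-degenerate maximum on this interval. The maximum point $s(e)$ is smooth in $e$, and the value is
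\[
\frac4{27\kappa(e)^2}+O(b_J^2)+O_J(\epsilon).
\]

Now minimize this value over the compact set $\kappa\ge\frac12$. It is close to $16/27$ where $\kappa=\frac12$, and below $1/4$ where $\kappa=\kappa_J$. The minimum is therefore attained at a point with $\kappa>\frac12$. At $\xi_*=s(e)e$ both the radial and the angular derivatives of $F_\epsilon$ vanish, and
\begin{equation}
\varsigma F_\epsilon(\xi_*)=\frac4{27\kappa_J^2}+O(b_J^2)+O_J(\epsilon).
\label{value}
\end{equation}

\subsection*{e: The critical point solves all the equations}

The first equation in (\ref{aux}) means that
\[
E=\sum_j\mu_j\rho^*w_j+(\mu_0\psi,\ 0,\ \mu_0'\psi)
\]
for two numbers $\mu_0$ and $\mu_0'$. Each component of $\rho^*w_j$ has zero mean, so (\ref{scaling}) gives $\mu_0'=0$.

Integrate (\ref{bianchi}) over $0<r<\infty$. The left side contributes nothing, and $\Psi'/\Omega=1+O(\epsilon)$. Hence $\mu_0=O(\epsilon|\mu|)$, where $\mu=(\mu_1,\dots,\mu_J)$. Integrating (\ref{bianchi}) outwards from the axis then shows that $E_r$, and with it $E_\varphi$, is $O(|\mu|)$ and is supported in a fixed disc.

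Since $\theta$ vanishes at $\epsilon=0$, we have $\partial\theta/\partial\xi_i=O(\epsilon)$. Inserting these facts in (\ref{dI}), we obtain
\[
\frac{\partial F_\epsilon}{\partial\xi_i}
=\sum_j\mu_j\frac{\partial}{\partial\xi_i}\langle w_j,\rho q\rangle+O(\epsilon|\mu|)
=\mu_i+O(\epsilon|\mu|).
\]
At $\xi_*$ this forces $\mu=0$ for small $\epsilon$. Then $\mu_0=0$ and $E_r=0$, so \emph{every field equation holds}.

The fields lie in $H^8\subset C^{6,1/2}$. The system $E=0$ is quasilinear of sixth order, and its leading coefficients depend only on $x$, $\theta$ and the undifferentiated fields. By (H) it is elliptic for small $\epsilon$. Schauder estimates make the solution smooth on the whole plane. Where $\chi=1$ the flat cone is itself a solution, so the same estimates on unit discs give exponential decay of all derivatives of $u,\sigma,n$. Passing to proper radial distance, we see that (\ref{ansatz}) is a regular conical string.

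By (\ref{scaling}), $\int N\sqrt gV=0$ on this solution. Equation (\ref{I}) then gives the exact relation
\[
16\pi\eta=\epsilon^2F_\epsilon(\xi_*).
\]
Use (\ref{value}), let $J$ tend to infinity sufficiently slowly as $\epsilon\to0$, and undo the normalization $\Sigma=1$. This gives (\ref{mass}), with an extra relative error $O(b^2)$, which is zero in cases (i) and (ii) and $O(1/M)$ in case (iii).

Finally, keep $J$, the $w_j$ and the spaces fixed, and include $c$ and the other couplings as parameters in the implicit function theorem. A small change of these parameters changes $F_\epsilon$ slightly in $C^2$, and it preserves $\partial F_\epsilon/\partial\xi=\mu+o(|\mu|)$. Steps d and e therefore remain valid. This proves persistence, and shows that (\ref{mass}) also holds if $c$ merely converges as $\epsilon\to0$. The last assertion of the theorem follows by compactness of the sphere $|c|=1$. $\square$

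\section{The mass per unit length obtained from the coupling constants $g_2,g_4,g_7$}

Let $|g_4|\to\infty$ with the other couplings fixed. Case (ii) of the theorem gives
\begin{equation}
\lim_{|g_4|\to\infty}g_4^2\,\eta=\frac{{\rm sign}\,D}{108\pi}\,
\inf_R\frac{\Big(\int d^2k\,|D|\,|\hat R|^2/(8k^2)\Big)^3}{\big(\int R^3\big)^2},
\label{mass2}
\end{equation}
where the infimum is over radial functions.

This can be evaluated when the couplings $g_2$ and $g_7$ dominate the quadratic energy. Put $g_7=-\ell^2g_2$ with $\ell$ fixed. Then
\[
D=D_0+8g_2k^2(1+\ell^2k^2),
\]
where $D_0$ is independent of $g_2$ and $g_7$. Let $|g_2|\to\infty$ with $g_2$ of the same sign $\varsigma$ as $D_0(0)$. Since $\varsigma D_0\ge-Ck^2(1+\ell^2k^2)$, the condition on $D$ in (H) holds, and
\[
\int d^2k\,\frac{|D||\hat R|^2}{8k^2}\ \ge\ \big(|g_2|-C\big)\int\big(R^2+\ell^2|\nabla R|^2\big).
\]
The ratio of the two sides tends to one for each $R=\Delta f$ with $f\in C_c^\infty$, and such functions are dense in radial $H^1$. The infimum in (\ref{mass2}) is therefore asymptotic to
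\[
|g_2|^3\ell^2\inf_R\frac{\big(\int R^2+|\nabla R|^2\big)^3}{\big(\int R^3\big)^2}=|g_2|^3\ell^2\int U^3 .
\]
Here $U$ is the positive radial decaying solution of $-\Delta U+U=U^2$ in the plane. The infimum is attained at such a solution by radial compactness \cite{strauss}, and that solution is unique \cite{kwong}. Taking first $|g_4|\to\infty$ and then $|g_2|\to\infty$, we conclude that
\begin{equation}
\eta\simeq-\frac{\int U^3\,d^2x}{108\pi}\;\frac{g_2^2\,g_7}{g_4^2}.
\label{final}
\end{equation}
The prefactor is a pure number between $1/16$ and $9/64$. The upper bound comes from the trial function $e^{-r^2/4}$. The lower bound comes from the Cauchy--Schwarz inequality and the Sobolev inequality $\pi\int R^4\le\int R^2\int|\nabla R|^2$.

In the healthy non-projectable theory this branch has $g_7<0$, and (\ref{final}) is a deficit angle. In the projectable theory it has $g_7>0$, and (\ref{final}) is a surplus angle. Case (iii) supplies projectable strings with a deficit. The relative sign and size of the couplings thus fix $\eta$ on each branch, and no integration constant of the kind left in \cite{momeni} remains.

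\section{Conclusion}

We have shown that the six-derivative potential of Ho\v{r}ava-Lifshitz gravity supports smooth, geodesically complete cosmic strings without matter. They exist on open sets of couplings in both versions of the theory. In the healthy non-projectable theory they exist for every sufficiently large cubic curvature term. Their mass per unit length is given at leading order by (\ref{mass}), and in an explicit limit by (\ref{final}). A conical string of non-zero mass must have a non-constant $N$ or $\Phi$, while the limiting deficit angle $2\pi$ is realized in closed form by (\ref{cigar}).

Several questions remain open. We have not estimated how large the cubic couplings must be, and we have not proved uniqueness. The conical strings are saddle points of the energy, so we expect them to be unstable, but we have not studied their dynamics. Finally, condition (H) fails in the projectable theory when it is both ghost-free and stable at short wavelengths. In that region we have only the string (\ref{cigar}), and the existence of conical strings is not settled.

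\end{document}
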